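\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\charF}{\operatorname{char}}
\newcommand{\gen}[1]{\langle #1\rangle}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}

\begin{document}

\title[The stabilizer of Freudenthal's quartic form]{The stabilizer of
Freudenthal's quartic form over an arbitrary commutative ring}
\author{Claude}
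\date{Autonomous unpublished manuscript}

\begin{abstract}
In a Chevalley Lie algebra $\g$ of type $B$, $D$, $E$ or $F$ and rank at least
$4$, the highest root defines a grading whose term $\g_1$ carries a primitive
integral quartic form. We determine the stabilizer of this form over every
commutative ring, with no condition on $2$ or $3$. The stabilizer is not flat
over $\Z$. It agrees with the expected reductive group modulo the annihilator of
$4$ (types $D$, $E$) or of $8$ (types $B$, $F$), these constants are best
possible, and we describe all the additional elements. In types $D$ and $E$ we
also show that the double cover branched along the quartic has a smooth
automorphism group scheme. For $\g=E_8$, this recovers $E_7$ from a single
polynomial in every characteristic.
\end{abstract}
\maketitle

\section{Introduction}

Freudenthal (\cite{freud}) described $E_7$ by means of a quartic form and an
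alternating form in $56$ variables. The same pair of forms exists on the term
$V=\g_1$ in the highest root grading of other simple Lie algebras $\g$. For
$\g=D_4$ the quartic form $q$ is the discriminant of the $2\times2\times2$ cubes
of Bhargava (\cite{bhargava}). Helenius (\cite{helenius}) developed this
construction for types $B$, $D$, $E$ and $F$ in rank at least $4$. His main
theorems state that, over a field of characteristic $\ne2,3$, the algebraic
group stabilizing $q$ is $\gen{E_7,\mu_4}$ for $\g=E_8$ and
$\gen{\SL_2^3,\mu_4}\rtimes S_3$ for $\g=D_4$.

Bermudez, Garibaldi and Larsen (\cite{bgl}) solved the problem for the remaining
types, again over fields of characteristic $\ne2,3$, and Garibaldi and Guralnick
(\cite{gg}) treated invariants of simple groups over fields in much greater
generality. For $\g=E_8$, the work of Aschbacher (\cite{aschbacher}) and
Cooperstein (\cite{cooperstein}) also covers fields of characteristic $3$.

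The obstacle to going further is that $q=t^2+4p$, where $t$ is a quadratic form
and $p$ a quartic form, so that in characteristic $2$ a whole orthogonal group
preserves $q$. The known descriptions of $E_7$ over all rings therefore use other
data: a non-symmetric $4$-linear form together with the alternating form
(\cite{lurie}, \cite{luzgarev}, \cite{gpr}; see also \cite{alsaody}), or a
system of $133$ quadrics (\cite{lv}).

In this paper we find the stabilizer of $q$ itself, over every commutative ring
$R$ and for all the Lie algebras considered in \cite{helenius}. Let $M$ be the
Levi subgroup attached to the grading, extended by the diagram automorphisms, and
let $Q(R)$ be the group that preserves $q$ up to a unit. Put $e=4$ in types $D$
and $E$, and $e=8$ in types $B$ and $F$. Our main result (Theorem~\ref{tmain})
says that every element of $Q(R)$ lies in $M$ modulo $\Ann(e)$, that $e$ cannot
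be lowered, and that
\[
Q(R)=K(R)\,M(R)
\]
for every local ring $R$, where $K(R)$ is an explicit group. In types $D$ and
$E$, for instance, $K(R)$ consists of the $k$ with $4(k-1)=0$ that are
similitudes of $t$ modulo the ideal $\{c\in R:2c=c^2=0\}$. Preserving $q$ is a
local condition, so this settles the question for all rings.

Thus the theorems of Helenius remain true whenever $2$ is not a zero divisor.
When $2$ is a zero divisor the answer is quite different. For $\g=E_8$, the
stabilizer of $q$ over $\Z/4$ reduces modulo $2$ onto
$\mathrm{O}^+_{56}(\F_2)$, whereas the stabilizer over $\Z/8$ reduces onto
$E_7(\F_2)$ and has order $2^{4677}\,|E_7(\F_2)|$.

After fixing notation (Section~\ref{secprelim}), we derive Freudenthal's formula
for $q$ over $\Z$ from the root system (Section~\ref{secforms}). We then give
integral versions of two facts that are familiar over fields: $M$ is the
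stabilizer of the variety of strictly regular elements (Section~\ref{secsr}), and
it is transitive on the locus where $q$ is invertible (Section~\ref{secorbit}).
The group $K$ is introduced in Section~\ref{secgroups}, and the main theorem is
proved in Section~\ref{secstab}.

In Section~\ref{seccover} we show, for types $D$ and $E$, that the group scheme
preserving the weighted homogeneous polynomial $z^2-tz-p$ up to a unit is
$M\times\Z/2$ over $\Z$. By contrast, in characteristic $2$ no form on the
$56$-dimensional module has $E_7$ as the identity component of its stabilizer
(\cite{gg}, \S5). The last section deals with non-split groups.

The plan of normalizing a transformation so that it fixes a point of the dense
orbit, and then studying a pair of cubic forms, comes from \cite{helenius}. The
reduction to the closed orbit follows \cite{bgl}, and comparing group schemes
fiber by fiber is the method of \cite{waterhouse} and \cite{lv}. What is new here
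is the analysis at the prime $2$ in Sections~\ref{secgroups}--\ref{seccover}.
Table~\ref{tab} lists the closest earlier results.

\begin{table}[ht!]\centering
\begin{tabular}{|c|l|}
\hline
Prop. \ref{pformula}& \cite{brown}, \cite{krutelevich} (from Jordan algebras)\\
Prop. \ref{pX}& \cite{demazure}, \cite{bgl} (fields); \cite{lv}, Theorem 1 ($\g=E_8$)\\
Prop. \ref{porbit}& \cite{rohrle}; \cite{helenius}, \S8 (fields)\\
Theorem \ref{tmain}& \cite{helenius}, \S\S10,11; \cite{bgl} (fields, characteristic $\ne2,3$)\\
Theorem \ref{tcover}& \cite{luzgarev}, \cite{gpr} ($\g=E_8$, multilinear forms)\\
\hline
\end{tabular}
\vskip6pt
\caption{Related results in the literature}\label{tab}
\end{table}

\section{Preliminaries}\label{secprelim}

Rings are commutative with $1$. An identity between forms always means an
identity of polynomials, and $\partial_u$ denotes the derivative in the direction
$u$. For a ring $R$ we put
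\[
\bar R=R/\Ann(4),\qquad \n(R)=\{c\in R: 2c=c^2=0\},
\]
and we write $\bar g$ for the image over $\bar R$ of a matrix $g$ over $R$. The
set $\n(R)$ is a nil ideal. We often use the following remark. If a polynomial
$f$ satisfies $2f=0$, then $f^2$ is the sum of the squares of the terms of $f$.
Hence all derivatives of $f^2$ vanish, and $f^2=0$ exactly when $f$ has
coefficients in $\n(R)$.

Let $\Psi$ be a root system of type $B_n$ or $D_n$ ($n\ge4$), $E_6$, $E_7$, $E_8$
or $F_4$, with base $\Delta$ and highest root $\rho$. Long roots have squared
length $2$, and in types $D$ and $E$ all roots count as long. We write
$\gen{\beta,\gamma}=2(\beta,\gamma)/(\gamma,\gamma)$. Exactly one simple root
$\alpha$ is not orthogonal to $\rho$. It is long, and its coefficient in a root
$\beta$ is $\gen{\beta,\rho}$. Let $\Psi_i$ be the set of roots for which this
coefficient is $i$. Then $\Psi_0$ is a root system with base
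$\Delta_0=\Delta\setminus\{\alpha\}$; call its Weyl group $\WW$. For
$\beta\in\Psi_1$, the root $\beta'=\rho-\beta$ lies in $\Psi_1$ and has the same
length as $\beta$.

\begin{lem}\label{lroots}
\begin{enumerate}
\item[$(a)$] $\WW$ is transitive on the long roots in $\Psi_1$.
\item[$(b)$] Every nonzero element of the root lattice orthogonal to $\rho$ has a
$\WW$-conjugate $\mu$ with $\gen{\mu,\alpha}<0$.
\item[$(c)$] The root lattice is generated by $\Psi_1$, and it has a basis
containing $\alpha$ and $\alpha'$.
\end{enumerate}
\end{lem}
\begin{proof}
Each orbit of long roots in $\Psi_1$ contains a $\beta$ with $(\beta,\mu)\le0$
for all $\mu\in\Delta_0$. Since $\beta-\alpha$ is a sum of elements of
$\Delta_0$, we get $(\beta,\beta)\le(\beta,\alpha)$, so $\beta=\alpha$. This is
$(a)$.

The rational span of the long roots in $\Psi_1$ contains $\alpha$. Being
$\WW$-stable, it also contains each element of $\Delta_0$ that is not orthogonal
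to it. As the Dynkin diagram is connected, it is the whole space. So a nonzero
$\mu$ orthogonal to $\rho$ has $\gen{\mu,\beta}=-\gen{\mu,\beta'}\ne0$ for some
long $\beta\in\Psi_1$, and $(b)$ follows from $(a)$.

By $(b)$, each root in $\Psi_0$ is conjugate to a difference
$(\alpha+\mu)-\alpha$ of elements of $\Psi_1$, so $\Psi_1$ generates the root
lattice. Finally, $\alpha'-\alpha=\rho-2\alpha$ is a combination of $\Delta_0$
whose coefficients have greatest common divisor $1$ in each type.
\end{proof}

Let $G$ be the pinned adjoint Chevalley group scheme over $\Z$ of type $\Psi$,
with maximal torus $T$, Lie algebra $\g$ and Chevalley root vectors $x_\beta$.
Let $L$ be the centralizer of the cocharacter $\rho^\vee$; it is split reductive
with root system $\Psi_0$. Let $\Sigma$ be the group of diagram automorphisms,
acting through the pinning, and put
\[
M=L\rtimes\Sigma,\qquad V=\g_1=\bigoplus_{\beta\in\Psi_1}\Z x_\beta .
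\]
The group $M$ is smooth over $\Z$ and acts on $V$, with $\rho^\vee$ acting as the
scalars. We write $V_R=V\otimes R$ and denote the coordinates on $V$ by
$\xi_\beta$. A coordinate, or a row of a matrix, is called long or short
according to its root.

Define a character $\nu$ of $M$ by $hx_\rho=\nu(h)x_\rho$, and put $M^1=\ker\nu$.
By Lemma~\ref{lroots}$(c)$, $\rho=\alpha+\alpha'$ is indivisible in the root
lattice. Hence $\nu$ has a section with values in $T$, and $M^1$ is the derived
group of $L$ extended by $\Sigma$. For $E_8$, the group $M^1$ is the simply
connected group $E_7$. For $D_4$, it is a central quotient of $\SL_2^3$ extended
by $S_3$.

\begin{lem}\label{llift}
If $I$ is an ideal in a local ring $R$, then $M(R)\to M(R/I)$ is surjective.
\end{lem}
\begin{proof}
The translates of the big cell of $L$ by elements of $M(\Z)$ form an open cover
of $M$. A point over the local ring $R/I$ lies in one of them. Each is the
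product of a split torus and an affine space, so the point lifts.
\end{proof}

\section{The bilinear and quartic forms}\label{secforms}

We define forms $\omega$ and $q$ on $V$ by
\[
[u,v]=\omega(u,v)x_\rho,\qquad (\ad v)^4(x_{-\rho})=6q(v)x_\rho .
\]
The quartic form of \cite{helenius} is $6q$, which has the same stabilizer as $q$
when $6$ is invertible. We shall see that $q$ has integer coefficients. By
\cite{helenius}, \S3, we have $q(ax_\alpha+bx_{\alpha'})=a^2b^2$. Changing the
signs of $x_{\pm\rho}$ if necessary, we assume $\omega(x_\alpha,x_{\alpha'})=1$.
An element $h$ of $M$ multiplies $x_{-\rho}$ by $\nu(h)^{-1}$, so it multiplies
$\omega$ by $\nu(h)$ and $q$ by $\nu(h)^2$. (Since $M$ is flat over $\Z$, such
identities may be checked over $\Q$.)

The values $2,1,0,-1$ of $\gen{\beta,\alpha}$ on $\Psi_1$ split $V$ into four
\emph{blocks},
\[
V=\Z x_\alpha\oplus J\oplus J'\oplus\Z x_{\alpha'},
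\]
and we write its elements as $(a,x,y,b)$. For $x\in J$ and $y\in J'$, put
$\tau(x,y)=-\omega(x,y)$. On basis vectors, $\tau(x_\gamma,x_\delta)$ is zero
unless $\delta=\gamma'$. In that case it is $\pm1$ for long $\gamma$ and $\pm2$
for short $\gamma$.

The root subgroups for the $\mu\in\Psi_0$ with $\gen{\mu,\alpha}=-1$ commute with
one another; let $U$ be their product. For these $\mu$ the vectors
$[x_\mu,x_\alpha]=\pm x_{\alpha+\mu}$ form a basis of $J$. So for $z\in J$ there
is a unique $D_z\in\Lie U$ with $D_zx_\alpha=z$, and $z\mapsto u(z)=\exp D_z$
identifies $J$ with $U$. The equation
\[
\varphi(z):=u(z)x_\alpha=(1,z,z^\#,N(z))
\]
defines a quadratic map $\#\colon J\to J'$ and a cubic form $N$ on $J$, both with
integer coefficients. Put $z\times x=(z+x)^\#-z^\#-x^\#$. Then
$D_zx=D_zD_xx_\alpha=z\times x$, and the invariance of $\omega$ gives
$D_zy=\tau(z,y)x_{\alpha'}$. It follows that
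\begin{gather}
\partial_xN(z)=\tau(x,z^\#),\label{eqdN}\\
u(z)(a,x,y,b)=\bigl(a,\ x+az,\ y+z\times x+az^\#,\
 b+\tau(z,y)+\tau(x,z^\#)+aN(z)\bigr).\label{equ}
\end{gather}
In particular $\tau(x,x^\#)=3N(x)$, and
$\tau(x_1,x_2\times x_3)=\partial_{x_1}\partial_{x_2}\partial_{x_3}N$ is
symmetric in its arguments.

Interchanging $\alpha$ and $\alpha'$, and negating $x_{\pm\rho}$, changes neither
$q$ nor $\tau$. We obtain in this way elements $u'(y)$ of $L$ with
$u'(y)x_{\alpha'}=(N'(y),y^\#,y,1)$ for $y\in J'$, and they satisfy the mirror
images of the formulas above. This is the structure of a cubic norm pair; compare
\cite{dw}. We regard $N$ and $N'$ also as forms on $V$.

\begin{prop}\label{pformula}
We have $q=t^2+4p$, where
\[
t=ab-\tau(x,y),\qquad p=bN(x)+aN'(y)-\tau(y^\#,x^\#).
\]
Moreover, $N'(x^\#)=N(x)^2$.
\end{prop}
\begin{proof}
We work over $\Q$. The roots in any monomial of $q$ add up to $2\rho$. Pairing
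with $\alpha$ shows that $q(a,0,y,b)=a^2b^2+a\,c(y)$ for a cubic form $c$.
Applying $u(-x/a)$, which preserves $q$, we get
\[
q(a,x,y,b)=\bigl(ab-\tau(x,y)+2N(x)/a\bigr)^2+a\,c(y-x^\#/a).
\]
For $y=0$, the terms involving $b$ are $a^2b^2+4bN(x)$. The mirror image of this
statement is $c=4N'$. Now expand in powers of $a$. The terms of nonnegative
degree give $t^2+4p$. The others must cancel, and the coefficient of $a^{-2}$ is
$4N(x)^2-4N'(x^\#)$.
\end{proof}

We write $t(u,v)=t(u+v)-t(u)-t(v)$ and put
\[
v_0=x_\alpha+x_{\alpha'},\qquad \sigma=t(v_0,-)=a+b,\qquad C=N+N'.
\]
Then $q(v_0)=t(v_0)=1$ and, for an indeterminate $s$,
\begin{equation}\label{eqshift}
t(v+sv_0)=t(v)+s\sigma(v)+s^2,\qquad p(v+sv_0)=p(v)+sC(v).
\end{equation}
By Lemma~\ref{lroots}$(a)$ and $(c)$, some $n_0\in L(\Z)$ normalizing $T$
interchanges $x_\alpha$ and $x_{\alpha'}$. It interchanges $J$ and $J'$ and has
$\nu(n_0)=-1$. It therefore preserves $t$ and $q$, and hence $p$.

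\begin{lem}\label{lshort}
For each short root $\gamma$ of $J$, the vector $\hat\gamma=\alpha+\rho-2\gamma$
is a long root of $J$. There are integral forms $N_l$ in the long coordinates and
$N_s$ in the short coordinates such that
\begin{equation}\label{eqN}
N=N_l+\sum_{\gamma\text{ \rm short}}\pm\,\xi_{\hat\gamma}\xi_\gamma^2+2N_s .
\end{equation}
For short $\gamma$ we have
\begin{equation}\label{eqsharp}
\xi_{\gamma'}(x^\#)=\pm\,\xi_{\hat\gamma}(x)\xi_\gamma(x)\pm\partial_{x_\gamma}N_s(x).
\end{equation}
The mirror statements hold for $J'$ and $N'$.
\end{lem}
\begin{proof}
For short $\gamma$, the roots $\alpha,\gamma,2\gamma-\alpha$ form a root string.
So $2\gamma-\alpha$ is a long root of $J'$, and
$x_\gamma^\#=\pm x_{2\gamma-\alpha}$. Hence $\hat\gamma=(2\gamma-\alpha)'$ is a
long root of $J$, and by \eqref{eqdN} the coefficient of
$\xi_{\hat\gamma}\xi_\gamma^2$ in $N$ is $\pm1$.

If $\xi_\beta\xi_\gamma\xi_\delta$ occurs in $N$, then
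$\beta+\gamma+\delta=\alpha+\rho$, and so $|\gamma+\delta|^2=2+|\beta|^2$. If
$\beta$ is short this number is odd, so $\gamma$ and $\delta$ are not both long.
If $\beta$ is long and $\gamma,\delta$ are short, it forces $\gamma=\delta$ and
$\beta=\hat\gamma$. On the span of the short root vectors, $3N(x)=\tau(x,x^\#)$
has even coefficients. This proves \eqref{eqN}, and \eqref{eqsharp} follows from
\eqref{eqdN}.
\end{proof}

\begin{lem}\label{lspan}
The products $x_1\times x_2$ with $x_i\in J$ generate the group $J'$, and likewise
with $J$ and $J'$ interchanged. Over an infinite field $F$, the vectors
$\varphi(x)$ span $V_F$.
\end{lem}
\begin{proof}
For short $\gamma$, \eqref{eqsharp} gives
$x_{\hat\gamma}\times x_\gamma=\pm x_{\gamma'}$. Now let $\delta$ be a long root
of $J'$. The long roots of $\Psi$ form a system of type $D$ or $E$ and rank at
least $4$. Lemma~\ref{lroots}$(a)$ for that system shows that $\alpha$ and
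$\delta$ are conjugate under the Weyl group of the long roots of $\Psi_0$. Being
distinct, they do not lie in a common closed chamber. So some long
$\mu\in\Psi_0$ has $(\alpha,\mu)<0<(\delta,\mu)$, and then
$x_{\alpha+\mu}\times x_{\delta-\mu}=\pm[x_\mu,x_{\delta-\mu}]=\pm x_\delta$. The
mirror statement is proved in the same way.

Thus every coordinate of $x^\#$ is a nonzero polynomial over $F$, and by
\eqref{eqdN} so is $N$. If $\xi_\gamma$ is given the weight $\gamma-\alpha$, the
coordinates of $\varphi$ are homogeneous of distinct weights. Hence they are
linearly independent.
\end{proof}

For a ring $R$, let $Z=\{z\in V_R:t(z,-)=0\}$. It consists of the vectors whose
long coordinates are zero and whose short coordinates are killed by $2$. It is
also the radical of $\omega$. In types $D$ and $E$ we have $Z=0$.

\begin{lem}\label{lrad}
Let $R$ be any ring.
\begin{enumerate}
\item[$(a)$] For $z\in Z$ we have $t(v+z)=t(v)$, $\partial_zp=0$ and
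\[
N(v+z)=N(v)+\sum_\gamma\pm\,\xi_{\hat\gamma}(v)\xi_\gamma(z)^2,
\]
where $\gamma$ runs over the short roots of $J$. Likewise for $N'$.
\item[$(b)$] For $u\in V_R$, the form $\partial_uN$ is zero if and only if the
$J$-component of $u$ lies in $Z$. Likewise for $N'$ and $J'$.
\item[$(c)$] The following are equivalent: $\partial_uC=0$; all second
derivatives of $\partial_uC$ vanish; $u\in Rx_\alpha+Rx_{\alpha'}+Z$.
\end{enumerate}
\end{lem}
\begin{proof}
In $(a)$, the first and last formulas follow from the expression for $t$ and from
\eqref{eqN}. For $z\in Z\cap J_R$ we have
$\partial_zp=b\,\tau(z,x^\#)-\tau(z,y^\#\times x)=0$, and $Z\cap J'_R$ is treated
symmetrically. Parts $(b)$ and $(c)$ follow from \eqref{eqdN} and
Lemma~\ref{lspan}.
\end{proof}

\section{Strictly regular elements}\label{secsr}

Let $\PP(V)$ be the projective space of lines in $V$. Let $P$ be the parabolic
subgroup of $L$ containing $T$ whose roots are the $\mu\in\Psi_0$ with
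$\gen{\mu,\alpha}\ge0$. It stabilizes the line through $x_\alpha$. Over an
algebraically closed field, the scheme-theoretic stabilizer of this line meets
the open subscheme $UP$ exactly in $P$, by the formula for $\varphi$. So $P$ is
its identity component, and since $P$ is its own normalizer the two groups are
equal. The proper morphism $L/P\to\PP(V)$ is therefore a closed immersion; let
$X$ be its image. Over a field of characteristic $\ne2,3$, the points of $X$ are
the lines through the strictly regular elements (\cite{helenius}, \S4).

The image $\Omega$ of $\varphi$ in $\PP(V)$ is open in the irreducible scheme $X$
and closed in the chart $a\ne0$. Hence $\Omega$ is the intersection of $X$ with
that chart. It is dense in each fiber of the smooth $\Z$-scheme $X$, so
$\Omega_R$ is schematically dense in $X_R$ for every ring $R$ (\cite{ega},
11.10.10).

Over a field, the next result can be read off from \cite{bgl}, where it is
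deduced from Demazure's theorem (\cite{demazure}). We give a direct proof.

\begin{prop}\label{pX}
The action on $V$ identifies $M$ with the stabilizer $Y$ of $X$ in $\GL(V)$, as
group schemes over $\Z$. In particular, $M$ is closed in $\GL(V)$.
\end{prop}
\begin{proof}
The group $Y$ is the stabilizer of a $\Z$-point of the Hilbert scheme, so it is a
closed subgroup scheme of $\GL(V)$. Since $M$ is flat over $\Z$, it is enough to
show that $M\to Y$ is an isomorphism over each algebraically closed field $F$
(\cite{ega}, 17.9.5). We work over $F$ from now on.

By Lemma~\ref{lroots}$(c)$ the torus $T$ acts faithfully, and by
Lemma~\ref{lroots}$(b)$ no root vector of $L$ acts as zero. So the kernel of
$L\to\GL(V)$ has zero Lie algebra. It is then central, hence contained in $T$,
hence trivial.

We next observe that an endomorphism of $V_F$ commuting with $T$ and with the
root subgroups for $\Delta_0$ is a scalar. Indeed, for each $\mu\in\Delta_0$ it
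commutes with a Borel subgroup of the corresponding group of semisimple rank one,
and therefore with that whole group. So it commutes with $L$. It has $x_\alpha$
as an eigenvector, and $Lx_\alpha$ spans $V_F$ by Lemma~\ref{lspan}.

Now decompose $\Lie Y$ into weight spaces for $T$. An element $A$ of $\Lie Y$ is
tangent to the cone over $\Omega$, so
\[
A\varphi(x)=c(x)\varphi(x)+\partial_{\theta(x)}\varphi(x)
\]
for polynomial maps $c\colon J_F\to F$ and $\theta\colon J_F\to J_F$. Suppose $A$
has weight $\mu$ with $\gen{\mu,\alpha}<0$. Comparing the first two blocks gives
$c=0$ and shows that $\theta$ is constant, equal to the $J$-component of
$Ax_\alpha$. By Lemma~\ref{lspan}, this vector determines $A$. So the weight
space has dimension at most $1$, and it is zero unless $\alpha+\mu$ is a root of
$J$. By Lemma~\ref{lroots}$(b)$, all nonzero weights of $\Lie Y$ therefore lie in
$\Psi_0$ and have multiplicity $1$.

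Suppose $A$ has weight $0$, and let $\mu\in\Delta_0$. Conjugating $A$ by the root
subgroup for $\mu$, with parameter $s$, gives $A+\sum_{i\ge1}s^iA_i$ with
$A_i\in\Lie Y$ of weight $i\mu$. Thus $A_i=0$ for $i\ge2$, and commuting with
this subgroup is at most one linear condition on $A$. By the observation above,
the zero weight space has dimension at most $|\Delta_0|+1=\dim T$. Hence
$\dim\Lie Y\le\dim L$, and $Y$ is smooth with identity component $L$.

Finally, let $g\in Y(F)$. After multiplying by an element of $L(F)$, we may
assume that $g$ normalizes $T$ and preserves $\Delta_0$. It fixes $\alpha$, the
lowest weight of $V$, and it preserves the integers $\gen{\beta,\mu}$ for
$\beta\in\Delta$ and $\mu\in\Delta_0$. Because $\alpha$ is long, these determine
the Cartan matrix of $\Psi$. So $g$ acts on $T$ as an element of $\Sigma$, and we
may assume that it centralizes $T$. After multiplying by an element of $T(F)$, it
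also centralizes the root subgroups for $\Delta_0$. It is then a scalar, and so
lies in $L(F)$. Nontrivial elements of $\Sigma$ induce outer automorphisms of
$L$, so $Y=L\rtimes\Sigma$.
\end{proof}

\begin{cor}\label{ccrit}
Suppose $g\in\GL(V_R)$ is block diagonal, fixes $x_\alpha$ and $x_{\alpha'}$, and
satisfies $N(gx)=N(x)$ and $g(x^\#)=(gx)^\#$ identically on $J$. Then
$g\in M(R)$.
\end{cor}
\begin{proof}
We have $g\varphi(x)=\varphi(gx)$. So $g$ stabilizes $\Omega_R$, and hence its
schematic closure $X_R$.
\end{proof}

\section{The dense orbit}\label{secorbit}

Let $V^\circ$ be the open subscheme of the affine space $V$ on which $q$ is
invertible.

\begin{prop}\label{porbit}
The morphism $M\to V^\circ$ given by $h\mapsto hv_0$ is smooth and surjective.
\end{prop}
\begin{proof}
Both schemes are smooth over $\Z$, so we may work over an algebraically closed
field $F$. It suffices to show that $(\Lie L)v=V_F$ whenever $q(v)\ne0$. For then
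all orbit maps are smooth and all orbits are open, and the irreducible variety
$V^\circ_F$ is a single orbit.

We first move $v=(a,x,y,b)$ to a convenient point of its orbit. The first
coordinate of $u'(z)v$ is $a+\tau(x,z)+\tau(z^\#,y)+bN'(z)$. If this vanished for
all $z\in J'_F$, then $a=0$ and $x,y\in Z$ by Lemma~\ref{lspan}. That gives
$q(v)=0$, because either $Z=0$, or $\charF F=2$ and $q=t^2$. So $a$ is not
identically zero on $Lv$. If $\charF F\ne2$, neither is
$\partial_{x_{\alpha'}}q$, because $\partial_vq(v)=4q(v)\ne0$ and $Lx_{\alpha'}$
spans $V_F$. As $Lv$ is irreducible, we may assume that $a$, and also
$\partial_{x_{\alpha'}}q$ if $\charF F\ne2$, is nonzero at $v$. Applying
$u(-x/a)$ changes neither value and makes $x=0$. Now $b\ne0$, since
$\partial_{x_{\alpha'}}q(v)=2a^2b$ and since $q(v)=a^2b^2$ in characteristic $2$.

So let $v=(a,0,y,b)$ with $ab\ne0$. By Lemma~\ref{lroots}$(c)$ there is an
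$H\in\Lie T$ with $\alpha(H)=0$ and $\alpha'(H)=1$. The space $(\Lie L)v$
contains $v$ and the vectors
\[
Hv=(0,0,Hy,b),\qquad (0,az,0,\tau(z,y)),\qquad (0,z'\times y,bz',0)
\]
for all $z\in J_F$ and $z'\in J'_F$. The roots in each monomial of $N'$ add up to
$\alpha+2\alpha'$, so $\tau(Hy\times y,y)=2\partial_{Hy}N'(y)=4N'(y)$. For
$z=(Hy\times y)/(ab)$ and $z'=-Hy/b$, the sum of the three displayed vectors is
therefore
\[
\Bigl(b+\frac{4N'(y)}{ab}\Bigr)x_{\alpha'}=\frac{q(v)}{a^2b}\,x_{\alpha'}.
\]
Thus $(\Lie L)v$ contains $x_{\alpha'}$, and then in turn $J_F$, $J'_F$ and
$x_\alpha$.
\end{proof}

\section{Related groups}\label{secgroups}

For a ring $R$, let
\[
Q(R)=\{g\in\GL(V_R): q\circ g=cq\text{ for some }c\in R^\times\}.
\]
The unit $c$ is the \emph{ratio} of $g$. The group $Q(R)$ contains $M(R)$, and we
now construct further elements of it.

Let $S(R)$ be the set of matrices $1+A$ such that the long rows of $A$ are zero
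and the short rows have entries in $\n(R)$. In types $D$ and $E$ it is trivial.

\begin{lem}\label{lS}
The set $S(R)$ is a group normalized by $M(R)$. It preserves $\omega$, $t$, $p$,
$N$ and $N'$.
\end{lem}
\begin{proof}
The condition on $A$ says that its image lies in $Z\cap\n(R)V_R$. Such an $A$ is
nilpotent, and this submodule is $M(R)$-stable and lies in the radical of
$\omega$. This gives the first assertion and the invariance of $\omega$. By
Lemma~\ref{lrad} over $\F_2$, the derivatives of $t$, $p$, $N$ and $N'$ with
respect to the short coordinates are even. So modulo $2$ these forms involve the
short coordinates only through their squares, and they are unchanged by $1+A$.
\end{proof}

Note that a coset $S(R)g$ consists of the matrices that agree with $g$ in the
long rows and are congruent to $g$ modulo $\n(R)$ in the short rows.

Let $K(R)$ be the group of all $k\in\GL(V_R)$ with the following two properties.
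\begin{enumerate}
\item[(K1)] $\bar k\in S(\bar R)$. That is, each entry $c$ of $k-1$ satisfies
$4c=0$ if it is in a long row, and $8c=4c^2=0$ if it is in a short row.
\item[(K2)] Modulo $\n(R)$, the form $t\circ k$ is a unit multiple of $t$.
\end{enumerate}
For $k\in K(R)$ we put $\lambda(k)=t(kv_0)$. It is a unit, and
$t\circ k\equiv\lambda(k)t$ modulo $\n(R)$.

\begin{prop}\label{pK}
A matrix $k\in\GL(V_R)$ satisfying {\rm(K1)} lies in $Q(R)$ if and only if it
satisfies {\rm(K2)}. In that case its ratio is $\lambda(k)^2$.
\end{prop}
\begin{proof}
Put $\lambda=t(kv_0)$. By Lemma~\ref{lS} we have $4\,t\circ k=4t$ and
$4\,p\circ k=4p$. In particular $4\lambda=4$, and
\[
q\circ k-\lambda^2q=(t\circ k)^2-\lambda^2t^2.
\]
If (K2) holds, the right-hand side is zero. Conversely, suppose $k\in Q(R)$. Its
ratio is $q(kv_0)=\lambda^2$, so $\lambda$ is a unit. The quadratic form
$E=\lambda^{-1}t\circ k-t$ satisfies $E(v_0)=0$ and $E^2+2tE=0$. Put
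$\ell=\partial_{v_0}E$. Replacing $v$ by $v+sv_0$ gives
\[
(E+s\ell)^2+2(t+s\sigma+s^2)(E+s\ell)=0.
\]
The coefficient of $s^3$ yields $2\ell=0$, and that of $s$ then yields
$2\sigma E=0$. Hence $2E=0$ and $E^2=0$, so $E$ has coefficients in $\n(R)$.
\end{proof}

\section{The stabilizer of the quartic form}\label{secstab}

Recall that $e=4$ in types $D$ and $E$, and that $e=8$ in types $B$ and $F$.

\begin{thm}\label{tmain}
Let $R$ be a commutative ring.
\begin{enumerate}
\item[$(a)$] The reduction modulo $\Ann(e)$ of any element of $Q(R)$ lies in
$M(R/\Ann(e))$. In particular, $Q(R)=M(R)$ if $2$ is not a zero divisor in $R$.
\item[$(b)$] If $R$ is local, then $Q(R)=K(R)M(R)$. The ratio of $kh$, for
$k\in K(R)$ and $h\in M(R)$, is $\lambda(k)^2\nu(h)^2$.
\item[$(c)$] If $m$ is an integer not divisible by $e$, then over some ring there
is a matrix that stabilizes $q$ but does not lie in $M$ modulo $\Ann(m)$.
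\end{enumerate}
\end{thm}
\begin{proof}
The essential step is the following statement, which is the combination of
Lemmas~\ref{ltaylor} and~\ref{lkey} below:
\begin{equation}\label{eqkey}
\text{if $R$ is local and $g\in Q(R)$ fixes $v_0$, then }
\bar g\in S(\bar R)M(\bar R).
\end{equation}

$(a)$ Let $f_1,\dots,f_r$ generate the ideal of $M$ in the coordinate ring of
$\GL(V)$, and let $g\in Q(R)$. We claim that
\begin{equation}\label{eqf}
e\,f_i(g)=4f_i(g)^2=0\qquad(1\le i\le r).
\end{equation}
This may be checked after a faithfully flat extension followed by localization.
Since $gv_0\in V^\circ(R)$, Proposition~\ref{porbit} lets us assume that $R$ is
local and that $gv_0=hv_0$ with $h\in M(R)$. Applying \eqref{eqkey} to $h^{-1}g$,
and using Lemma~\ref{lS}, we get $\bar g\in S(\bar R)M(\bar R)$. So $f_i(\bar g)$
lies in $\n(\bar R)$, and it is zero in types $D$ and $E$. This proves
\eqref{eqf}, and $(a)$ follows.

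$(b)$ Proposition~\ref{pK} gives one inclusion and the formula for the ratio. Let
$g\in Q(R)$. It suffices to prove $\bar g\in S(\bar R)M(\bar R)$. For then
Lemma~\ref{llift} provides an $h\in M(R)$ such that $gh^{-1}$ satisfies (K1), and
$gh^{-1}\in K(R)$ by Proposition~\ref{pK}. We may assume $\bar R\ne0$.

By \eqref{eqf}, the $f_i(\bar g)$ generate a nilpotent ideal of $\bar R$, and
$\bar g$ lies in $M$ modulo this ideal. As the orbit map is smooth, some element
of $M(\bar R)$ takes $v_0$ to $\bar gv_0$. Lift it to $h\in M(R)$. Then
$v_1=h^{-1}gv_0$ is congruent to $v_0$ modulo $\Ann(4)$.

Write elements of $V_R$ as $(a,w,b)$ with $w\in J_R\oplus J'_R$, and let
$v_1=(a_1,w_1,b_1)$. For $w_2=-w_1/a_1$, the map
\[
(a,w,b)\mapsto\bigl(a,\ w+aw_2,\ b-t(w_2,w)-a\,t(w_2)\bigr)
\]
preserves $t$ and takes $v_1$ to a vector $(a_1,0,b_2)$. Follow it by the map
$(a,x,y,b)\mapsto(a/a_1,x/a_1,y/b_2,b/b_2)$. The composite $k_1$ is a similitude
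of $t$ with $\bar k_1=1$ and $k_1v_1=v_0$. Thus $k_1\in K(R)$, and $k_1h^{-1}g$
is an element of $Q(R)$ fixing $v_0$. Now \eqref{eqkey} and Lemma~\ref{lS} give
$\bar g\in S(\bar R)M(\bar R)$.

$(c)$ In types $D$ and $E$, take $R=\Z/4$ and $kv=v+\omega(v,v_0)v_0$. Modulo $2$
this interchanges $x_\alpha$ and $x_{\alpha'}$ and is the identity on
$J\oplus J'$. So $k\in K(R)$, and $\lambda(k)=1$. For a root $\gamma$ of $J$, the
reduction of $k$ takes $\varphi(x_\gamma)=x_\alpha+x_\gamma$ to
$x_{\alpha'}+x_\gamma$. This is not on $X$, whose points with $b=1$ have the form
$(N'(y),y^\#,y,1)$.

In types $B$ and $F$, take $R=(\Z/8)[\varepsilon]/(\varepsilon^2)$, a short root
$\gamma$ of $J'$, and
\[
kv=v+\varepsilon\bigl(t(x_{\alpha'},v)x_\gamma-t(x_\gamma,v)x_{\alpha'}\bigr).
\]
Then $t\circ k=t$, and (K1) holds because $t(x_\gamma,-)$ is even. So again
$k\in K(R)$ and $\lambda(k)=1$. But $kx_\alpha=(1,0,\varepsilon x_\gamma,0)$ is
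not on $X$ modulo $2$.

In both cases $k$ stabilizes $q$ and does not lie in $M$ modulo $2$, while
$\Ann(m)\subseteq2R$.
\end{proof}

We draw some consequences before proving \eqref{eqkey}. Write $\Stab(q)$ and
$\Stab(q,\omega)$ for the subgroup schemes of $\GL(V)$ that fix the indicated
forms. A scalar $c$ has $\nu(c)=c^2$, so the subgroup scheme of $M$ defined by
$\nu^2=1$ is $\mu_4\cdot M^1$. It is flat over $\Z$. Parts $(a)$ and $(c)$ thus
say that $\mu_4\cdot M^1$ is cut out in $\Stab(q)$ by the ideal of $\Z$-torsion
elements, and that this ideal has exponent exactly $e$.

\begin{cor}\label{cstab}
If $2$ is not a zero divisor in $R$, then
\[
\Stab(q)(R)=(\mu_4\cdot M^1)(R),\qquad \Stab(q,\omega)(R)=M^1(R).
\]
If $R$ is any local ring, then
\begin{align*}
\Stab(q)(R)&=\{kh: k\in K(R),\ h\in M(R),\ \lambda(k)^2\nu(h)^2=1\},\\
\Stab(q,\omega)(R)&=\{kh: k\in K(R)\text{ preserves }\omega,\ \lambda(k)^2=1,\ h\in M^1(R)\}.
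\end{align*}
\end{cor}
\begin{proof}
Only the last equality needs an argument. If $kh$ preserves $\omega$, then
$\nu(\bar h)=1$ by Lemma~\ref{lS}. Choose $h_1\in T(R)$ with $\bar h_1=1$ and
$\nu(h_1)=\nu(h)$. It is a similitude of $t$, so it lies in $K(R)$. The
factorization $(kh_1)(h_1^{-1}h)$ has the required form.
\end{proof}

\begin{cor}\label{corder}
In types $D$ and $E$, let $d$ be the rank of $V$ and let $m\ge3$. Then
\[
|\Stab(q)(\Z/2^m)|=2^{(3d^2-d+2)/2}\,|M^1(\Z/2^{m-2})|.
\]
For $E_8$ this is $2^{4677}\,|E_7(\Z/2^{m-2})|$.
\end{cor}
\begin{proof}
For $R=\Z/2^m$ we have $\bar R=\Z/2^{m-2}$ and $\n(R)=2^{m-1}R$. The group $Q(R)$
maps onto $M(\bar R)$ with kernel $K(R)$. A matrix $1+2^{m-2}A$ lies in $K(R)$
exactly when $t(v,Av)$ is a multiple of $t(v)$ modulo $2$. Since $t(-,-)$ is
nondegenerate over $\F_2$, this confines $A\bmod2$ to a space of dimension
$d(d-1)/2+1$. As $A$ is determined modulo $4$, we get
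$|K(R)|=2^{d^2+d(d-1)/2+1}$. Finally, the ratios that occur are the $2^{m-3}$
squares in $R^\times$, and $M^1(\bar R)$ has the same index $2^{m-3}$ in
$M(\bar R)$.
\end{proof}

It remains to prove the two lemmas. The first separates $t$ from $p$.

\begin{lem}\label{ltaylor}
Let $R$ be local, and let $g\in Q(R)$ fix $v_0$. Then, over $\bar R$, we have
$t\circ\bar g=t$, and all first derivatives of $p\circ\bar g-p$ vanish.
\end{lem}
\begin{proof}
We may assume $4\ne0$ in $R$. Since $g$ fixes $v_0$, its ratio is $1$, and it
preserves each coefficient of
\[
q(v+sv_0)=s^4+2\sigma s^3+(\sigma^2+2t)s^2+(2\sigma t+4C)s+q,
\]
an expansion that follows from \eqref{eqshift}. Put $\ell=\sigma\circ g-\sigma$
and $E=t\circ g-t$. The coefficients of $s^3$, $s^2$ and $s$ give in turn
\[
2\ell=0,\qquad \ell^2+2E=0,\qquad 4(C\circ g-C)=-2\sigma E=\sigma\ell^2.
\]

We claim that $\ell^2=0$. The derivatives of $\ell^2$ vanish, so $C\circ g$ and
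$C$ have the same second derivatives over $\bar R$. Let $u=g^{-1}x_\alpha$. Then
$\partial_u(C\circ g)=0$, so the second derivatives of $\partial_uC$ vanish over
$\bar R$. By Lemma~\ref{lrad}$(c)$, we have $4\partial_uC=0$. Applying
$\partial_u$ to the third equation now gives $\sigma(u)\ell^2=0$. Here
$\sigma(u)=1-\ell(u)$, and $\ell(u)$ is not a unit because $2\ell(u)=0$. So
$\sigma(u)$ is a unit, and the claim follows.

Consequently $2E=0$, which gives $t\circ\bar g=t$. The equation $q\circ g=q$ now
reads $4(p\circ g-p)=-E^2$, and the derivatives of $E^2$ vanish.
\end{proof}

\begin{lem}\label{lkey}
Let $R$ be local. Suppose that $g\in\GL(V_R)$ fixes $v_0$ and preserves $t$, and
that all first derivatives of $p\circ g-p$ vanish. Then $g\in S(R)M(R)$.
\end{lem}
\begin{proof}
The last hypothesis says that
\begin{equation}\label{eqdp}
(\partial_{gu}p)\circ g=\partial_up\qquad\text{for all }u\in V_R.
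\end{equation}

\emph{Step 1: $g$ is block diagonal up to $Z$.} Taking $u=v_0$ shows that $g$
preserves $C$. By Lemma~\ref{lrad}$(c)$ it stabilizes
$Rx_\alpha+Rx_{\alpha'}+Z$. So it also stabilizes the orthogonal of this module
with respect to $t$, which is $J_R\oplus J'_R$.

Write $gx_\alpha=a_1x_\alpha+b_1x_{\alpha'}+z$ with $z\in Z$. Then
$a_1b_1=t(x_\alpha)=0$ and $a_1+b_1=t(v_0,x_\alpha)=1$. As $R$ is local,
$(a_1,b_1)$ is $(1,0)$ or $(0,1)$. Replacing $g$ by $gn_0$ if necessary, we may
assume $gx_\alpha\in x_\alpha+Z$, and hence $gx_{\alpha'}\in x_{\alpha'}+Z$.

We have $\partial_{x_{\alpha'}}p=N$ and $\partial_{x_\alpha}p=N'$. So
\eqref{eqdp} and Lemma~\ref{lrad}$(a)$ show that $g$ preserves both $N$ and $N'$.
By Lemma~\ref{lrad}$(b)$ it stabilizes $J'_R+Z$ and $J_R+Z$. Thus $g=g_0+A$,
where the block diagonal part $g_0$ fixes $x_\alpha$ and $x_{\alpha'}$, and $A$
has image in $Z$.

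\emph{Step 2: $g\in S(R)g_0$.} The matrix $g_0$ preserves $t$ by
Lemma~\ref{lrad}$(a)$. Restricting $N\circ g=N$ to $J$ shows that it preserves
$N$, and likewise it preserves $N'$. It is also invertible. Indeed, if over the
residue field $g_0$ kills a vector $u$ in $J$, then $N(x+u)=N(x)$ identically.
Lemma~\ref{lrad}$(b)$ gives $u\in Z$, and then Lemma~\ref{lrad}$(a)$ gives $u=0$.
The same applies to $J'$.

Since $N(g_0v+Av)=N(v)=N(g_0v)$, Lemma~\ref{lrad}$(a)$ gives
\[
\sum_\gamma\pm\,\xi_{\hat\gamma}(g_0v)\,\xi_\gamma(Av)^2=0.
\]
The squares have zero derivatives, and the roots $\hat\gamma$ are distinct.
Differentiating in the direction $g_0^{-1}x_{\hat\gamma}$ therefore yields
$\xi_\gamma(Av)^2=0$ for each short root $\gamma$ of $J$. Using $N'$, we get the
same for $J'$. So $A$ has entries in $\n(R)$, as required.

\emph{Step 3: $g_0$ lies in $M$ modulo a nilpotent ideal $I\subseteq\n(R)$.} For
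$x\in J$ put $\zeta(x)=g_0(x^\#)-(g_0x)^\#$. Since $g_0$ preserves $N$ and
$\tau$, equation \eqref{eqdN} gives
\[
\tau(g_0x_1,(g_0x)^\#)=\tau(x_1,x^\#)=\tau(g_0x_1,g_0(x^\#))
\]
for all $x_1\in J_R$. Thus the coefficients of $\zeta$ lie in $Z$. In types $D$
and $E$ this means $\zeta=0$, and Corollary~\ref{ccrit} finishes the proof of the
lemma.

In general, Proposition~\ref{pformula} gives
\[
N'\bigl((g_0x)^\#+\zeta(x)\bigr)=N'(x^\#)=N(x)^2=N(g_0x)^2=N'\bigl((g_0x)^\#\bigr).
\]
By Lemma~\ref{lrad}$(a)$, applied over the ring of polynomials in $x$, we get
$\sum\pm\,\xi_{\hat\gamma}((g_0x)^\#)\,\xi_\gamma(\zeta(x))^2=0$, where $\gamma$
now runs over the short roots of $J'$. Differentiating twice yields
\[
\sum_\gamma\pm\,\xi_{\hat\gamma}(x_1\times x_2)\,\xi_\gamma(\zeta(x))^2=0
\qquad\text{for all }x_1,x_2\in J_R.
\]
By Lemma~\ref{lspan}, each $\xi_\gamma(\zeta(x))^2$ is zero. So the coefficients
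of the coordinates of $\zeta$ generate a nilpotent ideal $I\subseteq\n(R)$. By
Corollary~\ref{ccrit}, $g_0$ lies in $M$ modulo $I$.

\emph{Step 4: $g_0\in S(R)M(R)$.} The block diagonal elements of $M$ form the
centralizer $M'$ of the cocharacter $\alpha^\vee$. The centralizer of a torus in
a smooth affine group scheme is smooth (\cite{conrad}, Lemma 2.2.4). So the
reduction of $g_0$ modulo $I$ lifts to some $h\in M'(R)$. By
Lemma~\ref{lroots}$(c)$ we may adjust $h$, by an element of $T(R)$ congruent to
$1$ modulo $I$, so that it fixes $x_\alpha$ and $x_{\alpha'}$. Then $\nu(h)=1$.
The group $M'$ multiplies both $ab$ and $\tau$ by $\nu$, so it multiplies $t$ by
$\nu$. Being flat over $\Z$, it multiplies $p=(q-t^2)/4$ by $\nu^2$. Hence $h$
preserves $t$, $p$, $N$ and $N'$.

Let $g_1=1+B$ be obtained from $g_0h^{-1}$ by replacing its short rows with those
of the identity. Then $g_1\in S(R)g_0h^{-1}$, so it suffices to show that
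$g_1\in M(R)$. The matrix $g_1$ is block diagonal and fixes $x_\alpha$ and
$x_{\alpha'}$. By Lemma~\ref{lS} it preserves $t$ and $N$.

The short rows of $B$ are zero. So for any short root $\gamma$ we have
$t(x_\gamma,g_1v)=t(x_\gamma,v)=t(g_1x_\gamma,g_1v)$. Thus $Bx_\gamma\in Z$, and
therefore $Bx_\gamma=0$. This shows that $g_1$ fixes the short coordinates and
transforms the long ones among themselves. Comparing coefficients of
$\xi_\gamma^2$ in $N\circ g_1=N$, by means of \eqref{eqN}, we see that $g_1$ also
fixes $\xi_{\hat\gamma}$ for each short root $\gamma$ of $J$. By \eqref{eqsharp},
the short coordinates of $g_1(x^\#)-(g_1x)^\#$ vanish. Its long coordinates
vanish as at the start of Step 3. Corollary~\ref{ccrit} now gives $g_1\in M(R)$.
\end{proof}

\section{The stabilizer of the double cover}\label{seccover}

In this section $\Psi$ has type $D$ or $E$. We show that the group $K$ disappears
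when $q$ is replaced by the polynomial
\[
f(v,z)=z^2-t(v)z-p(v),
\]
whose discriminant in $z$ is $q$. Quadratic rings of discriminant $q(v)$ are
central to \cite{bhargava} and \cite{krutelevich}. Over the real numbers, $f=0$
is, after a change of variables, the quartic light cone of \cite{gkn}.

Give the new variable $z$ degree $2$. The graded changes of variables over $R$
are the maps
\[
(v,z)\mapsto(gv,\ \lambda z+D(v)),
\]
where $g\in\GL(V_R)$, $\lambda\in R^\times$ and $D$ is a quadratic form. Let
$\Gamma(R)$ be the group of those that multiply $f$ by a unit, which must be
$\lambda^2$. Explicitly, $(g,\lambda,D)$ lies in $\Gamma(R)$ if and only if
\begin{equation}\label{eqGamma}
t\circ g=\lambda t+2D,\qquad p\circ g=\lambda^2p-\lambda tD-D^2.
\end{equation}
These equations imply $q\circ g=\lambda^2q$. The covering involution
$\iota=(1,-1,t)$ lies in $\Gamma(\Z)$, and it is nontrivial over every nonzero
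ring.

\begin{thm}\label{tcover}
There is an isomorphism $\Gamma\cong M\times\Z/2$ of group schemes over $\Z$,
under which $(g,\lambda,D)\mapsto g$ is the first projection and $\iota$
generates the second factor. The stabilizer of $f$ itself is
$(\mu_4\cdot M^1)\times\Z/2$; for $E_8$ it is $(\mu_4\cdot E_7)\times\Z/2$.
\end{thm}
\begin{proof}
Let $h$ be the universal point of $M$, defined over its coordinate ring
$\mathcal O$. Modulo $2$ we have
$(t\circ h-\nu t)^2\equiv q\circ h-\nu^2q=0$. Since $M$ is smooth,
$\mathcal O/2\mathcal O$ is reduced and $\mathcal O$ is torsion-free. Hence
$t\circ h=\nu t+2D_h$ for a unique $D_h$. Dividing $q\circ h=\nu^2q$ by $4$ then
gives the second equation of \eqref{eqGamma}. Over a torsion-free ring, an element
of $\Gamma$ is determined by $g$ and $\lambda$. It follows that
$h\mapsto(h,\nu(h),D_h)$ is a homomorphism $M\to\Gamma$ whose image commutes with
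$\iota$.

Now let $R$ be local, and suppose $(g,\lambda,D)\in\Gamma(R)$ has $gv_0=v_0$. Put
$c=D(v_0)$. Evaluating \eqref{eqGamma} at $v_0$ gives $\lambda=1-2c$ and $c^2=c$.
After composing with $\iota$ if necessary, we have $c=0$ and $\lambda=1$. Replace
$v$ by $v+sv_0$ in the second equation of \eqref{eqGamma}. By \eqref{eqshift},
with $\ell=\partial_{v_0}D$, the polynomial
\[
(t+s\sigma+s^2)(D+s\ell)+(D+s\ell)^2
\]
has degree at most $1$ in $s$. The coefficient of $s^3$ gives $\ell=0$, and then
that of $s^2$ gives $D=0$. So $g$ preserves $t$ and $p$, and $g\in M(R)$ by
Lemma~\ref{lkey}.

For an arbitrary ring $R$ and any $(g,\lambda,D)\in\Gamma(R)$, the assertion
$g\in M(R)$ may be checked after a faithfully flat extension and localization.
Proposition~\ref{porbit} and the homomorphism $M\to\Gamma$ reduce it to the case
just treated. Thus $\Gamma\to M$ is a split surjection. The calculation above,
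with $g=1$, shows that every point of its kernel is locally $1$ or $\iota$. So
the kernel is the constant group $\Z/2$, and $\Gamma\cong M\times\Z/2$. Finally,
$(g,\lambda,D)$ multiplies $f$ by $\lambda^2=\nu(g)^2$.
\end{proof}

\section{Non-split groups}\label{secnonsplit}

Let $(G_1,\chi_1)$ be a group scheme over $R$ together with a cocharacter, and
suppose the pair becomes isomorphic to $(G,\rho^\vee)$ over a faithfully flat
$R$-algebra. The automorphism group scheme of $G$ is $G\rtimes\Sigma$
(\cite{conrad}, \S7.1), so that of $(G,\rho^\vee)$ is $M$. Let $V_1$ and
$\mathcal L_1$ be the parts of $\Lie G_1$ of degrees $1$ and $2$. By descent, $q$
gives a quartic form $q_1$ on $V_1$ with values in $\mathcal L_1^{\otimes2}$.

Given a second such pair, a \emph{similarity} is an isomorphism $V_1\to V_2$ that
carries $q_1$ to $q_2$ for some identification of $\mathcal L_1^{\otimes2}$ with
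$\mathcal L_2^{\otimes2}$.

\begin{cor}\label{cnonsplit}
Over $R/\Ann(e)$, the reduction of any similarity $V_1\to V_2$ is induced by a
unique isomorphism $(G_1,\chi_1)\to(G_2,\chi_2)$. In particular, if $2$ is not a
zero divisor in $R$, then the two pairs are isomorphic if and only if their
quartic forms are similar.
\end{cor}
\begin{proof}
By Proposition~\ref{pX} and descent, the scheme of isomorphisms between the pairs
is a closed subscheme of the scheme of linear isomorphisms $V_1\to V_2$. We must
show that the values of its equations at a similarity are killed by $e$. This can
be checked over a faithfully flat algebra that splits both pairs, where it is
Theorem~\ref{tmain}$(a)$.
\end{proof}

\end{document}
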